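\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathtt{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\tail}{\mathscr{T}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Is}[1]{\mathsf{is}_{#1}}
\newcommand{\pu}{\overline{p}}
\newcommand{\pl}{\underline{p}}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\f}{f}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Maximal-entropy self-joinings of the Ising model\\ at every temperature}
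\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the relatively independent joining over the tail $\sigma$-algebra has maximal entropy among self-joinings of the free-boundary Ising state on a free group, at every temperature and over every random sofic approximation. For the $\f$-invariant it is the only maximizer, up to a spin flip. We also compute the sofic and Rokhlin entropy of this state.

For general Gibbs measures on finitely-generated groups, we give a quantitative and one-sided form of Shriver's theorem that maximal-entropy joinings are Gibbs.
\end{abstract}

\section{Introduction, main results}

Let $\Gamma$ be a countably infinite group generated by $s_1,\dots,s_r$. We identify it with its left Cayley graph and write $B_R$ for the ball of radius $R$ around the identity $e$. For a finite alphabet $\A$, the shift on $\A^\Gamma$ is $(\beta x)_\gamma=x_{\gamma\beta}$.

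A homomorphism $\sigma\colon\Gamma\to\Sym(V)$, with $V$ finite, defines a graph with edges $(v,\sigma^{s_i}v)$. The empirical distribution $P^\sigma_x$ of $x\in\A^V$ is the law of $(x_{\sigma^\gamma v})_{\gamma\in\Gamma}$ for a uniformly random $v$. If $\calO$ is a weak neighborhood of an invariant measure $\mu$, the elements of
\[ \Omega(\sigma,\calO)=\{x\in\A^V : P^\sigma_x\in\calO\} \]
are called good models for $\mu$.

Call $\sigma$ \emph{$(L,\delta)$-sofic} if $\gamma\mapsto\sigma^\gamma v$ is injective on $B_L$ for all but $\delta|V|$ vertices $v$. A sequence $\Sigma=(\sigma_n)$ of random homomorphisms is a \emph{random sofic approximation} if, for each $L$ and $\delta$, the probability that $\sigma_n$ is not $(L,\delta)$-sofic decays superexponentially in $|V_n|$. The associated entropy is
\[ \h_\Sigma(\mu)=\inf_{\calO\ni\mu}\limsup_{n\to\infty}\frac1{|V_n|}\log\EE|\Omega(\sigma_n,\calO)| . \]
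For deterministic $\Sigma$ this is sofic entropy \cite{Bow10b}. For uniformly random homomorphisms of a free group it is the $\f$-invariant \cite{Bow10a,Bow10c}.

Shriver \cite{Shr21} asked which joinings of two Gibbs measures maximize $\h_\Sigma$. His Theorem B gives a necessary condition: a maximizer with finite entropy is Gibbs for the sum of the two interactions. When one marginal is tail-trivial, only the product satisfies this condition. Otherwise there may be many Gibbs joinings, and his Theorem C shows that for the Ising model at low temperature the product is not maximal. It follows from his later paper \cite{Shr23b} that this happens exactly beyond the reconstruction threshold. As far as we know, neither the maximum nor any maximizer has been identified in that regime. We identify both.

We start with two results that hold for every $\Gamma$. Let $\tail$ be the tail $\sigma$-algebra of $\A^\Gamma$. Given a joining $\lambda$ of $\mu$ with another measure, let $\hat\lambda$ be the joining obtained by drawing $(x,y)\sim\lambda$ and replacing $x$ by a fresh sample from $\mu(\,\cdot\mid\tail)(x)$. If $\lambda$ is the diagonal self-joining then $\hat\lambda$ is the relatively independent joining $\mu\times_\tail\mu$, which we call the \emph{tail joining}.

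\begin{mainthm}\label{thm:A}
Let $\mu$ be an invariant Gibbs measure for a nearest-neighbor interaction, and let $\lambda$ be a joining of $\mu$ with an arbitrary invariant measure on a finite alphabet. For every random sofic approximation $\Sigma$ and every $R\ge1$,
\[ \h_\Sigma(\hat\lambda)\ \ge\ \h_\Sigma(\lambda)+\frac1{|B_R|}\,\II_\lambda\big(x_e\,;\,y_{B_R}\mid x_{B_R\setminus e}\big). \]
The mutual information is positive for some $R$ unless $\lambda=\hat\lambda$.
\end{mainthm}

Applying this in both coordinates recovers \cite[Theorem B]{Shr21}. Here only one marginal has to be Gibbs, and both the better joining and the gain are explicit.

To compare different Gibbs joinings we use two random-order entropies. Let $Q_t$ contain each element of $\Gamma\setminus\{e\}$ independently with probability $t$, and define the monotone limits
\[ \pu(\mu)=\lim_{R\to\infty}\int_0^1\EE\HH_\mu(x_e\mid x_{Q_t\cap B_R})\,dt,\qquad
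\pl(\mu)=\lim_{R\to\infty}\int_0^1\EE\HH_\mu(x_e\mid x_{Q_t\cup B_R^c})\,dt, \]
where the expectations are over $Q_t$. The first is the percolative entropy of \cite{AP18}.

\begin{mainthm}\label{thm:B}
Let $\mu$ be an invariant Gibbs measure for a nearest-neighbor interaction and let $\Sigma$ be a random sofic approximation. Then
\[ \h_\Sigma(\mu)+\pl(\mu)\ \le\ \h_\Sigma(\mu\times_\tail\mu)\ \le\ \max_\lambda\h_\Sigma(\lambda)\ \le\ \h_\Sigma(\mu)+\pu(\mu), \]
where $\lambda$ ranges over self-joinings of $\mu$.
\end{mainthm}

Now let $\Gamma$ be free of rank $r\ge2$. For $\theta\in(-1,1)$, the free-boundary Ising state $\Is\theta$ is the $\{\pm1\}$-valued Markov chain on $\Gamma$ with uniform marginals and flip probability $(1-\theta)/2$. Its tail is trivial if and only if $(2r-1)\theta^2\le1$ \cite{BRZ95,Iof96}. Write $p(\theta)=\pu(\Is\theta)$. Our main result is the following.

\begin{mainthm}\label{thm:C}
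Let $r\ge2$, $\theta\in(-1,1)$ and $\mu=\Is\theta$.
\begin{enumerate}
\item For every random sofic approximation $\Sigma$, the maximum of $\h_\Sigma$ over self-joinings of $\mu$ is
\[ \h_\Sigma(\mu\times_\tail\mu)=\h_\Sigma(\mu)+p(\theta). \]
\item The only self-joinings with maximal $\f$-invariant are $\mu\times_\tail\mu$ and its image under $(x,y)\mapsto(x,-y)$. If $(2r-1)\theta^2\le1$, both equal the product. Otherwise they differ from each other and from the product.
\end{enumerate}
\end{mainthm}

The proof has further consequences, collected in Corollary \ref{cor:ising}. The Rokhlin entropy of $\Is\theta$ is $p(\theta)$, and so is its sofic entropy over any deterministic approximation for which that entropy is finite. Independence of the approximation was known for the plus and minus states \cite{Shr23a}, and under uniqueness or spatial mixing hypotheses \cite{Alp17,AP18,Bri21}. Beyond the reconstruction threshold a uniformly random homomorphism typically has no good models for $\Is\theta$ \cite{Shr23b}; we find the exact exponential rate of the probability that it has one.

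Theorem \ref{thm:C} does not extend to all Gibbs measures: Proposition \ref{prop:potts} gives a Potts state whose tail joining is not maximal. It also depends on the two temperatures being equal.

\begin{mainthm}\label{thm:D}
For each $r\ge2$ there is $\theta_r<1$, with $\theta_r\le7/\sqrt{2r}$, such that the product is the unique $\f$-maximal joining of $\Is\theta$ and $\Is{\theta'}$ whenever either $\theta\theta'\le0$, or $|\theta'|<|\theta|$ and $|\theta|\ge\theta_r$.
\end{mainthm}

Together with Theorems \ref{thm:A} and \ref{thm:C}, this classifies the $\f$-maximal joinings of two free-boundary Ising states except in one window: $\theta\ne\theta'$ of the same sign, with both absolute values in $((2r-1)^{-1/2},\theta_r)$. We expect the product to be maximal there too, but have not proved it.

Several ingredients come from earlier work. Resampling a sparse set of sites is the usual route to Lanford--Ruelle theorems; see \cite{BM21} for sofic groups and \cite{BGMT18} for a relative version on amenable groups. The upper bound by $\pu$ is due to Seward, Alpeev and Bowen (see \cite{Sew16}) and to Austin and Podder \cite{AP18}. The equality $\pl=\pu$ for the Ising model is a form of boundary irrelevance, which was proved by Yu and Polyanskiy \cite{YP22}. Abbe, Cornacchia, Gu and Polyanskiy \cite{ACGP21} used boundary irrelevance to compute the posterior entropy of the stochastic block model by a similar two-sided estimate. Our main additions are a lower bound valid near any single good model on any sufficiently sofic graph, and the rigidity argument for part 2 of Theorem \ref{thm:C}.

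\subsection{Overview}
Section \ref{sec:def} fixes notation and introduces local updates, which we use in place of the Glauber dynamics of \cite{Shr21}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. Section \ref{sec:other} contains Theorem \ref{thm:D} and the Potts example.

\section{Definitions}\label{sec:def}

A statement holds for \emph{sufficiently sofic} $\sigma$ if it holds for all $(L,\delta)$-sofic $\sigma$, for some $L$ and $\delta$. Since $\Gamma$ is infinite, this allows us to assume that $|V|$ is large. The remaining homomorphisms are superexponentially unlikely, so they can be ignored when computing $\h_\Sigma$. The function $\h_\Sigma$ is upper semicontinuous, directly from its definition.

\subsection{Gibbs measures}
A nearest-neighbor interaction consists of a vertex energy $\A\to\RR$ and a symmetric edge energy $\A^2\to\RR$. For finite $\Lambda\subset\Gamma$, the kernel $c_\Lambda$ keeps the spins outside $\Lambda$ and resamples those inside. Each outcome has probability proportional to $e^{-E}$, where $E$ is the total energy of the vertices and edges meeting $\Lambda$. A measure $\mu$ is Gibbs if $\mu c_\Lambda=\mu$ for every $\Lambda$. It is enough to check singletons \cite[Theorem 1.33]{Geo11}.

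For Gibbs $\mu$, write $\T g=\EE_\mu[g\mid\tail]$. Since $c_\Lambda$ is conditional expectation given $x_{\Lambda^c}$, we have $\T c_\Lambda=\T$, and $c_{B_R}g\to\T g$ in $L^2(\mu)$. In this notation
\[ \hat\lambda(g\otimes g')=\lambda(\T g\otimes g'). \]
On the set of joinings with given marginals, $\lambda\mapsto\lambda(g\otimes g')$ is continuous for all square-integrable $g,g'$, by $L^2$ approximation with local functions. So $\lambda\mapsto\hat\lambda$ is continuous.

\subsection{Local updates}
Give the vertices i.i.d.\ marks. A \emph{local update} consists of finitely many rounds. In each round the marks select, by an equivariant rule of bounded range, a set of centers and a block of bounded radius around each center. Distinct blocks of a round must be at distance at least $2$. Each block $\Lambda$ is then independently resampled using $c_\Lambda$. We denote the result of updating $x$ by $x'$.

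On the graph of $\sigma$ we run the same procedure, but skip every center around which the graph differs from $\Gamma$ within a large radius, fixed in terms of the update.

\begin{lemma}\label{lem:update}
Let $\lambda$ be a joining of a Gibbs measure $\mu$ with $\nu$. Fix a local update and let $\lambda'$ be the law of $(x',y)$.
\begin{enumerate}
\item $\lambda'$ is a joining of $\mu$ and $\nu$, and $\widehat{\lambda'}=\hat\lambda$.
\item Given $\calO'\ni\lambda'$ and $\epsilon>0$, there is $\calO\ni\lambda$ such that, for sufficiently sofic $\sigma$ and any random element $(X,Y)$ of $\Omega(\sigma,\calO)$,
\[ \log|\Omega(\sigma,\calO')|\ge\HH(X',Y)-\epsilon|V|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Pg(x)=\EE g(x')$. Given the marks, the update acts on a local function by a finite product of kernels $c_\Lambda$. So $\T P=\T$ on local functions. In particular $P$ preserves $\mu$, so it is a contraction of $L^2(\mu)$ and $\T P=\T$ there. If $g=\T g$ then $\|g\|^2\ge\|Pg\|^2=\|g\|^2+\|Pg-g\|^2$, so $Pg=g$. Hence $P\T=\T$, which gives part 1.

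The update is a finite-range equivariant function of $x$ and an i.i.d.\ field. Let $g$ be local and $(x,y)\in\Omega(\sigma,\calO)$. Then $P^\sigma_{(x',y)}g$ is an average of $|V|$ bounded terms, each independent of all but boundedly many others, so its variance is $O(1/|V|)$. Up to an error that vanishes with the soficity defect, its mean is $P^\sigma_{(x,y)}\bar g$, where $\bar g$ is local and $\lambda(\bar g)=\lambda'(g)$. We can therefore make $\PP((X',Y)\in\Omega(\sigma,\calO'))$ as close to $1$ as we like. Part 2 now follows from Fano's inequality.
\end{proof}

\subsection{The $\f$-invariant}
Let $\Gamma$ be free, and for an invariant process $z\sim\lambda$ set
\[ F(\lambda)=\HH(z_e)-\sum_{i=1}^r\II(z_e;z_{s_i}). \]
We use the following results of Bowen \cite{Bow10a,Bow10c,Bow10d}. The $\f$-invariant is an isomorphism invariant, and $\f\le F$ with equality exactly for Markov chains. For uniformly random $\sigma$ on $n$ vertices, the expected number of labelings whose vertex and edge frequencies are within $\epsilon$ of those of $\lambda$ is at most $\exp\big(n(F(\lambda)+o(1))\big)$, as $n\to\infty$ and then $\epsilon\to0$.

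\section{Resampling over the tail}\label{sec:A}

Write $I_R(\lambda)$ for the mutual information in Theorem \ref{thm:A}.

\begin{lemma}\label{lem:sparse}
For each $R\ge1$ there is a local update such that $\h_\Sigma(\lambda')\ge\h_\Sigma(\lambda)+I_R(\lambda)/|B_R|$.
\end{lemma}

\begin{proof}
Take marks uniform on $[0,1]$. Let $D$ be the set of vertices that have the smallest mark in their $R$-ball, and resample the single sites of $D$ in one round. This set has density $1/|B_R|$, and its elements are more than $R$ apart.

Let $(X,Y)$ be uniform on $\Omega(\sigma,\calO)$. Let $h_v$ be the expected entropy of the resampled spin at $v$, and let $h'_v$ be the conditional entropy of $X_v$ given all other coordinates of $(X,Y)$ in the $R$-ball around $v$. Then
\begin{align*}
\HH(X',Y)&\ge\HH(X_{D^c},Y\mid D)+\sum_v\PP(v\in D)\,h_v,\\
\HH(X,Y)&\le\HH(X_{D^c},Y\mid D)+\sum_v\PP(v\in D)\,h'_v .
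\end{align*}
Take $\calO$ small and convex and $\sigma$ sufficiently sofic. The average of $h_v$ is then close to $\HH_\mu(x_e\mid x_{B_R\setminus e})$. Conditional entropy is concave and continuous in the joint law, so the average of $h'_v$ is at most $\HH_\lambda(x_e\mid x_{B_R\setminus e},y_{B_R})$ plus a small error. The difference of these two quantities is $I_R(\lambda)$.

By Lemma \ref{lem:update}, for any $\calO'\ni\lambda'$ and $\epsilon>0$ we can thus arrange that
\[ |\Omega(\sigma,\calO')|\ge|\Omega(\sigma,\calO)|\exp\big(|V|(I_R(\lambda)/|B_R|-\epsilon)\big). \]
Taking expectations gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that a joining $\kappa$ has $I_R(\kappa)=0$ for all $R$. By martingale convergence and invariance, the conditional law of each $x_\gamma$ given $y$ and the rest of $x$ is given by $c_{\{\gamma\}}$. So the conditional law of $x$ given $y$ is almost surely Gibbs, and
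\[ \kappa(g\otimes g')=\kappa(c_{B_R}g\otimes g')\to\kappa(\T g\otimes g'). \]
That is, $\kappa=\hat\kappa$. This proves the last assertion of the theorem.

For the inequality we may assume $\h_\Sigma(\lambda)>-\infty$. The set of joinings $\kappa$ with $\hat\kappa=\hat\lambda$ is compact, so $\h_\Sigma$ attains a maximum on it, at $\kappa_0$ say. Local updates preserve this set, so Lemma \ref{lem:sparse} forces $I_R(\kappa_0)=0$ for all $R$. Hence $\kappa_0=\hat\kappa_0=\hat\lambda$. In particular $\h_\Sigma(\hat\lambda)\ge\h_\Sigma(\lambda')$, with $\lambda'$ as in Lemma \ref{lem:sparse}.
\end{proof}

\section{Counting good models}\label{sec:B}

We include the short proof of the known upper bound in the form we need.

\begin{prop}\label{prop:upper}
For every invariant $\mu$ and $\epsilon>0$ there is $\calO\ni\mu$ such that $|\Omega(\sigma,\calO)|\le e^{|V|(\pu(\mu)+\epsilon)}$ for sufficiently sofic $\sigma$.
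\end{prop}

\begin{proof}
Let $X$ be uniform on $\Omega(\sigma,\calO)$. Expand $\HH(X)$ by the chain rule in the order given by i.i.d.\ uniform labels, and in the term for $v$ keep only the conditioning within distance $R$ of $v$. By concavity, $\HH(X)/|V|$ is at most
\[ \int_0^1\EE\HH_\kappa(x_e\mid x_{Q_t\cap B_R})\,dt,\qquad\text{where }\kappa=\EE P^\sigma_X, \]
plus an error that vanishes with the soficity defect. This expression is continuous in $\kappa$. Choose $R$ large and then $\calO$ small and convex.
\end{proof}

For the lower bound we freeze the spins in a random order. Just before a spin is frozen, we resample all the unfrozen spins near it.

\begin{prop}\label{prop:lower}
For every invariant Gibbs measure $\mu$ and $\epsilon>0$ there are a local update and $\calO\ni\mu$ such that, for sufficiently sofic $\sigma$, every $x\in\Omega(\sigma,\calO)$ satisfies $\HH(x')\ge|V|(\pl(\mu)-\epsilon)$.
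\end{prop}

\begin{proof}
Fix $R$ and $N$, and let the marks $\omega_v$ be uniform on $\{1,\dots,N\}$. Call $v$ \emph{isolated} if no other vertex within distance $2R+1$ has the same mark. In round $j$ the centers are the isolated vertices with mark $j$, and the block of a center $v$ is
\[ \Lambda_v=\{w:\ \mathrm{dist}(v,w)\le R,\ \omega_w\ge j\}. \]
Let $x^j$ be the configuration after round $j$, with $x^0=x$. A spin with mark $j$ never changes after round $j$. So the chain rule gives
\[ \HH(x')\ \ge\ \sum_{j=1}^N\HH\big(x'_{\{\omega=j\}}\mid x'_{\{\omega<j\}},\omega\big)\ \ge\ \sum_{j=1}^N\HH\big(x^j_{\{\omega=j\}}\mid x^{j-1},\omega\big). \]
Given $x^{j-1}$ and $\omega$, the blocks of round $j$ are independent. The last sum is therefore at least the expected sum, over all centers $v$, of the entropy of the spin at $v$ under $c_{\Lambda_v}(x^{\omega_v-1},\cdot)$.

The expected contribution of one vertex is a local function $\psi$ of the initial configuration. Thus $\HH(x')/|V|\ge P^\sigma_x\psi$ up to an error that vanishes with the soficity defect, and $P_x^\sigma\psi$ is close to $\mu(\psi)$ when $\calO$ is small.

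To evaluate $\mu(\psi)$, run the update on $\Gamma$ starting from $x\sim\mu$. Conditionally on the marks, every $x^j$ has law $\mu$. Hence
\[ \mu(\psi)=\EE\Big[\mathbf 1_{\{e\text{ isolated}\}}\,\HH_\mu\big(x_e\mid x_{\{\omega<\omega_e\}\cup B_R^c}\big)\Big]. \]
The identity fails to be isolated with probability at most $|B_{2R+1}|/N$. So as $N\to\infty$ this converges to $\int_0^1\EE\HH_\mu(x_e\mid x_{Q_t\cup B_R^c})\,dt$. Choose $R$ large and then $N$ large.
\end{proof}

Apply Lemma \ref{lem:update} with a one-point second alphabet and a constant $X$. We find that for every $\calO'\ni\mu$ and $\epsilon>0$ there is $\calO\ni\mu$ such that, for sufficiently sofic $\sigma$,
\begin{equation}\label{eq:many}
\Omega(\sigma,\calO)\ne\varnothing\quad\Longrightarrow\quad|\Omega(\sigma,\calO')|\ge e^{|V|(\pl(\mu)-\epsilon)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Both coordinates of a good model for a self-joining are good models for $\mu$. Bounding the number of choices for one of them by Proposition \ref{prop:upper} gives the last inequality.

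For the first, let $\lambda$ be the diagonal joining and use the update of Proposition \ref{prop:lower}. If $X$ is uniform on $\Omega(\sigma,\calO)$ for a small $\calO\ni\mu$, then
\[ \HH(X',X)\ge\log|\Omega(\sigma,\calO)|+|V|(\pl(\mu)-\epsilon). \]
Lemma \ref{lem:update} gives $\h_\Sigma(\lambda')\ge\h_\Sigma(\mu)+\pl(\mu)-\epsilon$ and $\widehat{\lambda'}=\mu\times_\tail\mu$. Now apply Theorem \ref{thm:A} to $\lambda'$ and let $\epsilon\to0$.
\end{proof}

\section{Optimal self-joinings of the Ising model}\label{sec:C}

From now on $\Gamma$ is free of rank $r\ge2$, and $b=2r-1$. In this section $\mu=\Is\theta$.

\subsection{Boundary irrelevance}

\begin{theorem}[{\cite[Theorem 1]{YP22}}]\label{thm:yp}
Consider the Ising Markov chain with parameter $\theta\in(-1,1)$ on the rooted $b$-ary tree, $b\ge2$. Observe each spin at depth less than $k$ through a fixed binary-input symmetric channel, possibly trivial. Observe each spin at depth $k$ through a fixed nontrivial binary-input symmetric channel. Let all channel uses be independent. Then the law of the posterior mean of the root spin, given that this spin is $+1$, converges weakly as $k\to\infty$. The limit does not depend on the second channel.
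\end{theorem}

\begin{lemma}\label{lem:equal}
$\pl(\mu)=\pu(\mu)=p(\theta)$.
\end{lemma}

\begin{proof}
Fix $t>0$. On each of the $2r$ branches at $e$, observing $x_{Q_t\cap B_R}$ is the experiment of Theorem \ref{thm:yp} with both channels equal to the erasure channel that reveals a spin with probability $t$. By the Markov property, observing $x_{Q_t\cup B_R^c}$ is the same experiment, one level deeper, with a noiseless second channel.

The branches are conditionally independent given $x_e$. Since $|\theta|<1$, the posterior of $x_e$ is a continuous function of the branch posteriors. So the two conditional entropies have the same limit, and we conclude by dominated convergence.
\end{proof}

Part 1 of Theorem \ref{thm:C} follows from this lemma and Theorem \ref{thm:B}. For part 2 we will show that, under a maximal joining, the two configurations have the same tail up to sign.

\subsection{Martingale limits}
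In this subsection and the next we assume $b\theta^2>1$. For adjacent vertices $u,v$, let $L_{uv}$ be the component of $u$ after the edge $uv$ is removed. Define
\[ W_{uv}(x)=\lim_{k\to\infty}(b\theta)^{-k}\sum_{w\in L_{uv},\ \mathrm{dist}(u,w)=k}x_w . \]
This is the Kesten--Stigum martingale \cite{KS66}. Its $k$th increment has variance $O((b\theta^2)^{-k})$, so it converges in $L^2$. The limit is odd in $x$ and tail-measurable, and
\begin{equation}\label{eq:rec}
\EE[W_{uv}\mid x_u]=x_u,\qquad b\theta\,W_{uv}=\sum_{w\sim u,\ w\ne v}W_{wu}.
\end{equation}

\begin{lemma}\label{lem:generate}
The variables $W_{uv}$ generate $\tail$ modulo $\mu$.
\end{lemma}

\begin{proof}
Let $\mathscr W\subset\tail$ be the $\sigma$-algebra they generate. Root $L_{uv}$ at $u$, and let $m^k_{uv}$ be the conditional mean of $x_u$ given the spins at depth $k$. By the Markov property and backward martingale convergence, $m^k_{uv}$ converges to $m_{uv}$, the conditional mean of $x_u$ given the tail of $L_{uv}$.

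Let $\tilde m^k$ be the conditional mean of $x_u$ given the variables $W_{ww^-}$, where $w$ has depth $k$ and $w^-$ is its parent. These are independent observations of the spins $x_w$ through a symmetric channel, which is nontrivial by \eqref{eq:rec}. They are measurable with respect to the tail of $L_{uv}$, so
\[ \EE(m_{uv}-\tilde m^k)^2=\EE m_{uv}^2-\EE(\tilde m^k)^2 . \]
This tends to $0$ by Theorem \ref{thm:yp}. Thus $m_{uv}$ is $\mathscr W$-measurable.

Now root $\Gamma$ at $e$. The conditional law of $x_{B_R}$ given the spins at depth $R+k$ is its $\mu$-law tilted by $\prod_{|w|=R}(1+x_wm^k_{ww^-})$. This law depends continuously on the numbers $m^k_{ww^-}$, because $\mu$ has full support. Letting $k\to\infty$ shows that $\T g$ is $\mathscr W$-measurable for every local $g$.
\end{proof}

The next lemma says that $W_{uv}$ can be estimated from very few spins. Delete each edge independently with probability $\delta$, and sample each vertex independently with probability $\rho$. Set
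\[ Z_{uv}(x)=\rho^{-1}\big((1-\delta)b\theta\big)^{-k}\sum_w x_w, \]
where $w$ ranges over the sampled vertices of $L_{uv}$ joined to $u$ by a path of $k$ undeleted edges.

\begin{lemma}\label{lem:thin}
For every $\epsilon>0$ there is $\delta>0$ such that, for every $\rho\in(0,1]$, we have $\|Z_{uv}-W_{uv}\|_2<\epsilon$ for all large $k$.
\end{lemma}

\begin{proof}
Let $Z^0_{uv}$ be the same sum with $\delta=0$ and $\rho=1$; it converges to $W_{uv}$. There are at most $b^{2k-j}$ pairs of vertices of depth $k$ whose last common ancestor has depth $j$, and their spins have correlation $\theta^{2(k-j)}$. Therefore
\[ \EE(Z_{uv}-Z^0_{uv})^2\le\sum_{j\ge0}(b\theta^2)^{-j}\big((1-\delta)^{-j}-1\big)+\rho^{-1}\big((1-\delta)b\theta^2\big)^{-k}. \]
The sum tends to $0$ with $\delta$. For small fixed $\delta$, the last term tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Rewiring}
By Theorem \ref{thm:C}(1), an $\f$-maximal self-joining has $\f$-invariant $\f(\mu)+p(\theta)$. Proposition \ref{prop:upper} allows only $e^{n(p(\theta)+o(1))}$ choices of $y$ on any one graph. So a graph planted with $x$ must contain a suitable $y$ at no exponential cost. We test this by removing a few edges and putting them back at random.

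\begin{prop}\label{prop:rewire}
Let $\lambda$ be a self-joining of $\mu$ with $\f(\lambda)=\f(\mu)+p(\theta)$. Let $g$ and $g'$ be linear combinations of the three fields $x_u$, $W_{uv}(x)$, $W_{uv}(y)$, indexed by directed edges $uv$. Then for every edge
\[ \EE_\lambda[g_{uv}\,g'_{vu}]=\theta\,\EE_\lambda[g_{uv}x_u]\,\EE_\lambda[g'_{vu}x_v]. \]
\end{prop}

\begin{proof}
By bilinearity, symmetry and invariance we may assume that $g$ and $g'$ are each one of the three fields and that $(u,v)=(e,s_i)$. For square-integrable $G,G'$ put
\[ \Delta(G,G')=\EE[GG']-\sum_{\alpha,\alpha'=\pm1}\PP(x_u=\alpha,x_v=\alpha')\,\EE[G\mid x_u=\alpha]\,\EE[G'\mid x_v=\alpha']. \]
The fields have mean zero, so the claim is that $\Delta(g_{uv},g'_{vu})=0$. Suppose instead that its absolute value is $4\eta>0$.

\emph{Step 1: local approximations.} Obtain $G,G'$ from $g_{uv},g'_{vu}$ by replacing each $W$ with the corresponding $Z$, truncated to $[-K,K]$. A spin of $x$ is left unchanged. The form $\Delta$ is continuous on $L^2$, and truncation is $1$-Lipschitz. So by Lemma \ref{lem:thin} we can fix $K\ge1$ and $\delta>0$ such that, for every $\rho$, some $k$ gives
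\begin{equation}\label{eq:gap}
|\Delta(G,G')|>3\eta .
\end{equation}
Set $c=\eta^2\delta/(64K^4)$. Fix $\rho$ with $\rho\log4\le c$, and then fix $k$.

\emph{Step 2: an exponentially unlikely event.} Let $\sigma$ be uniformly random on $n$ vertices, and fix $x\in\{\pm1\}^n$. Index the edges by their initial vertex and generator. Independently of $\sigma$, delete edges with probability $\delta$ and choose a sample $Q$ of vertices with probability $\rho$. Let $D$ and $D'$ be the sets of initial and terminal vertices of the deleted $s_i$-edges. Then $\sigma^{s_i}$ restricts to a bijection $\pi\colon D\to D'$. Put
\[ N_{\alpha\alpha'}=|\{w\in D: x_w=\alpha,\ x_{\pi w}=\alpha'\}| . \]
Let $\calF$ be generated by $Q$, the deletions, these four counts, and all of $\sigma$ except $\pi$. Given $\calF$, the map $\pi$ is uniform among bijections with the prescribed counts.

For $z\in\{\pm1\}^Q$, define $G(w)$ for $w\in D$ and $G'(w')$ for $w'\in D'$ by the formulas of Step 1. Here we sum over non-backtracking paths of undeleted edges and use $z$ in place of $y|_Q$. These numbers are $\calF$-measurable. Let
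\[ \Xi_z=\sum_{w\in D}G(w)G'(\pi w),\qquad
\Xi^*_z=\EE[\Xi_z\mid\calF]=\sum_{\alpha,\alpha'}N_{\alpha\alpha'}\,\bar G_\alpha\,\bar G'_{\alpha'} , \]
where $\bar G_\alpha$ is the average of $G$ over $\{w\in D:x_w=\alpha\}$, and similarly for $\bar G'_{\alpha'}$.

We can generate $\pi$ from one fixed admissible bijection by independently permuting the two spin classes in $D$ and the two in $D'$. A transposition changes $\Xi_z$ by at most $4K^2$. Exposing the permutations one value at a time, as in the switching lemma of \cite{Shr21}, the Azuma--Hoeffding inequality gives
\[ \PP\big(|\Xi_z-\Xi_z^*|\ge t\mid\calF\big)\le2\exp\big(-t^2/(64K^4|D|)\big). \]
Let $\mathcal E_x$ be the event that $|Q|\le2\rho n$, $|D|\le2\delta n$, and $|\Xi_z-\Xi_z^*|\ge2\eta\delta n$ for some $z$. A union bound over $z$ yields
\begin{equation}\label{eq:rare}
\PP(\mathcal E_x\mid\calF)\le 4^{\rho n}\cdot2e^{-2cn}\le2e^{-cn}.
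\end{equation}

\emph{Step 3: counting.} Let $\mathcal X(\sigma)$ be the set of $x$ whose vertex and edge frequencies are within $\epsilon$ of those of $\mu$. Since $F(\mu)=\f(\mu)$, we can choose $\epsilon$ so that $\EE|\mathcal X(\sigma)|\le e^{n(\f(\mu)+c/4)}$ for large $n$. The event $\{x\in\mathcal X(\sigma)\}$ belongs to $\calF$.

Let $\calO\ni\lambda$ be small, let $\sigma$ be sufficiently sofic, and suppose $(x,y)\in\Omega(\sigma,\calO)$. Then $x\in\mathcal X(\sigma)$. Take $z=y|_Q$. The quantities $\Xi_z/n$, $N_{\alpha\alpha'}/n$, $\bar G_\alpha$ and $\bar G'_{\alpha'}$ are local averages, or ratios of local averages, of $(x,y)$ and the i.i.d.\ marks. They concentrate as in Lemma \ref{lem:update}. On the tree, the deletion of $uv$ is independent of $(G,G',x)$. Hence, with high probability over the marks, $(\Xi_z-\Xi_z^*)/n$ is within $\eta\delta$ of $\delta\Delta(G,G')$. By \eqref{eq:gap}, $\PP(\mathcal E_x\mid\sigma)\ge1/2$.

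By Proposition \ref{prop:upper}, each $x$ has at most $e^{n(p(\theta)+c/4)}$ partners $y$ with $(x,y)\in\Omega(\sigma,\calO)$. Using \eqref{eq:rare}, up to a superexponentially small error,
\[ \EE|\Omega(\sigma,\calO)|\le2e^{n(p(\theta)+c/4)}\sum_x\PP\big(x\in\mathcal X(\sigma),\ \mathcal E_x\big)\le4e^{n(\f(\mu)+p(\theta)-c/2)} . \]
This contradicts the assumed value of $\f(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $\lambda$ is as in Proposition \ref{prop:rewire}, there is $\alpha\in\{\pm1\}$ such that $W_{uv}(y)=\alpha W_{uv}(x)$ almost surely for every directed edge.
\end{lemma}

\begin{proof}
By invariance, $\EE[W_{uv}(y)x_u]$ depends only on the element $s\in\{s_i^{\pm1}\}$ with $v=su$. Call it $\alpha_s$. Proposition \ref{prop:rewire} gives $\EE[W_{wu}(y)x_u]=\theta\,\EE[W_{wu}(y)x_w]$ for $w\sim u$. With \eqref{eq:rec} this yields
\[ b\alpha_s+\alpha_{s^{-1}}=\sum_{s'}\alpha_{s'}\quad\text{for all }s. \]
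Since $b>1$, it follows first that $\alpha_s=\alpha_{s^{-1}}$, and then that all the $\alpha_s$ equal one number $\alpha$.

Let $U_{uv}=W_{uv}(y)-\alpha W_{uv}(x)$. Then $\EE[U_{uv}x_u]=0$, so Proposition \ref{prop:rewire} gives $\EE[U_{uv}U_{vu}]=0$. Put
\[ S=\sum_{w\sim e}U_{we},\qquad M=\sum_{w\sim e}\EE U_{we}^2=\sum_{w\sim e}\EE U_{ew}^2, \]
where the last equality uses invariance. By \eqref{eq:rec}, $b\theta U_{ew}=S-U_{we}$. So $\EE[U_{we}S]=\EE U_{we}^2$, and summing over $w$ gives $\EE S^2=M$. Therefore
\[ (b\theta)^2M=\sum_{w\sim e}\EE(S-U_{we})^2=\sum_{w\sim e}\big(\EE S^2-\EE U_{we}^2\big)=bM . \]
As $b\theta^2\ne1$, we conclude that $M=0$. Finally, $W_{uv}(x)$ and $W_{uv}(y)$ have the same nonzero second moment, so $\alpha=\pm1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Only part 2 remains. The two joinings named there are maximal by part 1 and the symmetry of $\mu$. Let $\lambda$ be any $\f$-maximal self-joining. Its $\f$-invariant is finite, so $\lambda=\hat\lambda$ by Theorem \ref{thm:A}. If $b\theta^2\le1$ then $\tail$ is trivial and $\lambda$ is the product.

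Suppose $b\theta^2>1$. After flipping $y$ if necessary, Lemma \ref{lem:rigid} gives $W_{uv}(y)=W_{uv}(x)$ for all edges. By Lemma \ref{lem:generate}, $(\T g)(x)=(\T g)(y)$ almost surely for every bounded $g$. Hence
\[ \lambda(g\otimes g')=\lambda(\T g\otimes g')=\mu(\T g\cdot g')=\mu(\T g\cdot\T g'), \]
so $\lambda=\mu\times_\tail\mu$. The expectation $\EE[W_{uv}(x)W_{uv}(y)]$ is positive for this joining, negative for its flip, and zero for the product. So the three are distinct. \qed

\begin{cor}\label{cor:ising}
Let $\theta,\theta'\in(-1,1)$.
\begin{enumerate}
\item If $\Sigma$ is deterministic then $\h_\Sigma(\Is\theta)\in\{-\infty,p(\theta)\}$. The Rokhlin entropy of $\Is\theta$ is $p(\theta)$.
\item For uniformly random $\sigma_n$ on $n$ vertices,
\[ \inf_{\calO\ni\Is\theta}\limsup_{n\to\infty}\frac1n\log\PP\big(\Omega(\sigma_n,\calO)\ne\varnothing\big)=\f(\Is\theta)-p(\theta). \]
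This is zero if $b\theta^2\le1$ and negative otherwise.
\item If $\Sigma$ is deterministic, a joining of $\Is\theta$ and $\Is{\theta'}$ with finite $\h_\Sigma$ is maximal if and only if it is Gibbs for the sum interaction. Its entropy is then $p(\theta)+p(\theta')$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition \ref{prop:upper}, \eqref{eq:many} and Lemma \ref{lem:equal} give the first sentence of part 1 and the formula in part 2. The sign in part 2 comes from comparing $\f(\mu\times\mu)=2\f(\mu)$ with the maximum $\f(\mu)+p(\theta)$, using Theorem \ref{thm:C}.

Since $\f(\Is\theta)>-\infty$, some deterministic $\Sigma$ has good models for $\Is\theta$. Sofic entropy is a lower bound for Rokhlin entropy \cite{Bow10b}. For essentially free actions, percolative entropy is an upper bound \cite[Theorem 1.4]{Sew16}. This completes part 1.

In part 3, every joining has entropy at most $p(\theta)+p(\theta')$ by Proposition \ref{prop:upper}. The kernels of the sum interaction are products, so a Gibbs joining $\lambda$ has $\pl(\lambda)=p(\theta)+p(\theta')$. If its entropy is finite then \eqref{eq:many}, applied to $\lambda$, shows that it attains the bound. The converse is Theorem \ref{thm:A}.
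\end{proof}

\section{Other pairs of Gibbs measures}\label{sec:other}

\subsection{Two temperatures}
Let $\lambda$ be a joining of $x\sim\Is\theta$ and $y\sim\Is{\theta'}$, and write $a_\gamma=\EE[x_\gamma\mid y]$. The following spectral bound is related to the obstruction to typicality in \cite{Shr23b}.

\begin{lemma}\label{lem:tempered}
If $|\theta|>\max(|\theta'|,b^{-1/2})$ then $\big|\sum_{i=1}^r\EE[a_ea_{s_i}]\big|\le\sqrt b\,\EE a_e^2$.
\end{lemma}

\begin{proof}
Let $A_k$ be the self-adjoint operator on $L^2(\lambda)$ that sums the translates of a function over the sphere of radius $k$. Since $A_1A_k=A_{k+1}+bA_{k-1}$ for $k\ge2$, we have $A_k=P_k(A_1)$ for the usual polynomials $P_k$ of the tree. These are $O(kb^{k/2})$ on $[-2\sqrt b,2\sqrt b]$. For even $k$ they are even, and positive and increasing on $[2\sqrt b,\infty)$. For $t>b^{-1/2}$, $P_k(bt+1/t)$ is of exact order $(bt)^k$. Consequently:
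\begin{quote}
$(*)$ If $t\ge b^{-1/2}$ and $\langle g,A_kg\rangle=O((bt)^k)$, then the spectral measure of $g$ for $A_1$ is supported in $[-bt-1/t,\ bt+1/t]$.
\end{quote}

The martingale limit $W=\lim_k(b\theta)^{-k}A_kx_e$ has mean zero and satisfies
\[ A_1W=(b\theta+1/\theta)W,\qquad\|A_kx_e-(b\theta)^kW\|_2=O(b^{k/2}). \]
If $g$ is a local mean-zero function of $y$, the Markov property shows that $(*)$ applies with $t=\max(|\theta'|,b^{-1/2})<|\theta|$. So $g\perp W$, and therefore $\EE[W\mid y]=0$. It follows that
\[ \langle a_e,A_ka_e\rangle=\langle a_e,A_kx_e\rangle=O(b^{k/2}). \]
Applying $(*)$ with $t=b^{-1/2}$ gives $|\langle a_e,A_1a_e\rangle|\le2\sqrt b\,\EE a_e^2$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $d(u\|v)$ be the relative entropy between $\pm1$ variables with means $u$ and $v$, and let $\varphi(u)=d(u\|0)$. Then $\f(\Is\theta)=\log2-r\varphi(\theta)$. Assume $\f(\lambda)\ge\f(\Is\theta)+\f(\Is{\theta'})$. It suffices to show that $\lambda$ has the same edge marginals as the product. For then $F(\lambda)\le\f(\lambda)$, so $\lambda$ is a Markov chain and must be the product.

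Suppose $\theta\theta'\le0$, and let $z=(x,y)$ and $\kappa=\EE[x_ey_e]$. The Donsker--Varadhan inequality, with test function $\log[(1+\theta x_ex_{s_i})(1+\theta'y_ey_{s_i})]$, gives
\[ \II(z_e;z_{s_i})\ge\varphi(\theta)+\varphi(\theta')-\log(1+\theta\theta'\kappa^2)\ge\varphi(\theta)+\varphi(\theta'). \]
Also $\HH(z_e)\le2\log2$. Since $F(\lambda)\ge\f(\lambda)$, all these inequalities are equalities. This forces the edge marginals of the product.

Now suppose $|\theta|>\max(|\theta'|,b^{-1/2})$. Apply $\f\le F$ to the recoded process $\gamma\mapsto(x_\gamma,y_{B_k\gamma})$ and let $k\to\infty$. The result is
\[ \f(\lambda)\le\f(\Is{\theta'})+\sum_i\HH(x_e,x_{s_i}\mid y)-(2r-1)\HH(x_e\mid y). \]
With our assumption on $\f(\lambda)$, and $\II(x_e;y)=\EE\varphi(a_e)$, this rearranges to
\begin{equation}\label{eq:rel}
\sum_i\II(x_{s_i};y\mid x_e)\le(r-1)\,\EE\varphi(a_e).
\end{equation}
If $a_e=0$, then \eqref{eq:rel} makes each pair $(x_e,x_{s_i})$ independent of $y$, and we are done. We show that $a_e=0$ in two ranges of $\theta$; together they give $\theta_r$.

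First let $|\theta|\ge7/\sqrt{2r}$. By convexity, $\II(x_{s_i};y\mid x_e)\ge\EE\,d(a_{s_i}\|\theta a_e)$. For $|u|\le1$ and $|v|<1$,
\begin{align*}
d(u\|v)&=\varphi(u)-u\artanh v-\tfrac12\log(1-v^2)\\
&\ge\varphi(u)-uv+|v|-\log(1+|v|)\ \ge\ \varphi(u)-uv+0.3v^2 .
\end{align*}
So \eqref{eq:rel} and Lemma \ref{lem:tempered} give
\[ \EE\varphi(a_e)+\big(0.3r\theta^2-|\theta|\sqrt b\big)\EE a_e^2\le0 . \]
The coefficient of $\EE a_e^2$ is positive, so $a_e=0$.

Second, let $c_\theta=\inf_{u\ne\theta}d(u\|\theta)/(u-\theta)^2$. We have $c_\theta\to\infty$ as $\theta\to1$: the second derivative of $d(\cdot\|\theta)$ is $1/(1-u^2)$, which is large near $1$, and $d(u\|\theta)\to\infty$ uniformly for $u$ bounded away from $1$. The same holds as $\theta\to-1$. By Jensen's inequality and Lemma \ref{lem:tempered},
\[ \sum_i\II(x_{s_i};y\mid x_e)\ge c_\theta\sum_i\EE(a_{s_i}-\theta a_e)^2\ge2c_\theta|\theta|\,(r-\sqrt b)\,\EE a_e^2 . \]
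Since $r>\sqrt b$ and $\varphi(u)\le u^2$, \eqref{eq:rel} forces $a_e=0$ once $|\theta|$ is close enough to $1$.
\end{proof}

\subsection{A non-optimal tail joining}
The last example is a soft version of the familiar regime in which colorings of a tree can be reconstructed but still have positive $\f$-invariant; compare \cite{Sly09}.

\begin{prop}\label{prop:potts}
Let $r=\lceil\frac34q\log q\rceil$. Let $\mu$ be the Markov chain on $q$ colors, with uniform marginals, that repeats a color with probability $q^{-2}$ and otherwise picks a different color uniformly. Then $\mu$ is Gibbs for an antiferromagnetic Potts interaction, and $\f(\mu\times_\tail\mu)<\f(\mu\times\mu)$ for large $q$.
\end{prop}

\begin{proof}
The chain is Gibbs because its transition matrix is symmetric and positive. Each row has entropy at least $\log(q-1)$, so
\[ \f(\mu)\ge\log q-r\log\tfrac q{q-1}=\big(\tfrac14-o(1)\big)\log q . \]

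We estimate $x_e$ from the spins at depth $k$ in a $b$-ary subtree. The vertices at depth $k$ report their own colors. Every other vertex reports a least frequent color among the reports of its children, breaking ties uniformly. We claim that every report is wrong with probability at most $q^{-1/3}$.

Suppose this holds for the children of a vertex with color $c$. By symmetry, their reports are independent, equal to $c$ with probability $O(q^{-4/3})$, and equal to each other color with probability at least $1/q$. Since $b=\frac32q\log q+O(1)$, the color $c$ is reported twice or more with probability $O(q^{-2/3}\log^2q)$. Some other color is reported at most once with probability $O(q^{-1/2}\log q)$. The sum is below $q^{-1/3}$ for large $q$, which proves the claim by induction.

Letting $k\to\infty$ gives $\EE\max_c\mu(x_e=c\mid\tail)\ge1-q^{-1/3}$. Under the tail joining, therefore, $\PP(x_e\ne y_e)\le2q^{-1/3}$, and $\HH(y_e\mid x_e)\le1$ by Fano's inequality. Given $x$, at most $e^{n(\HH(y_e\mid x_e)+o(1))}$ labelings $y$ have approximately the right joint vertex frequencies. So
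\[ \f(\mu\times_\tail\mu)\le\f(\mu)+1<2\f(\mu)=\f(\mu\times\mu). \qedhere \]
\end{proof}

\begin{thebibliography}{BGMT18}

\bibitem[ACGP21]{ACGP21} E.~Abbe, E.~Cornacchia, Y.~Gu and Y.~Polyanskiy. Stochastic block model entropy and broadcasting on trees with survey. arXiv:2101.12601.

\bibitem[Alp17]{Alp17} A.~Alpeev. Random ordering formula for sofic and Rokhlin entropy of Gibbs measures. arXiv:1705.08559.

\bibitem[AP18]{AP18} T.~Austin and M.~Podder. Gibbs measures over locally tree-like graphs and percolative entropy over infinite regular trees. arXiv:1705.03589.

\bibitem[BGMT18]{BGMT18} S.~Barbieri, R.~G\'omez, B.~Marcus and S.~Taati. Equivalence of relative Gibbs and relative equilibrium measures for actions of countable amenable groups. arXiv:1809.00078.

\bibitem[BM21]{BM21} S.~Barbieri and T.~Meyerovitch. The Lanford--Ruelle theorem for actions of sofic groups. arXiv:2112.02334.

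\bibitem[BRZ95]{BRZ95} P.~Bleher, J.~Ruiz and V.~Zagrebnov. On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. \emph{J. Stat. Phys.} 79 (1995).

\bibitem[Bow10a]{Bow10a} L.~Bowen. A measure-conjugacy invariant for free group actions. \emph{Ann. of Math.} 171 (2010).

\bibitem[Bow10b]{Bow10b} L.~Bowen. Measure conjugacy invariants for actions of countable sofic groups. \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem[Bow10c]{Bow10c} L.~Bowen. The ergodic theory of free group actions: entropy and the $f$-invariant. \emph{Groups Geom. Dyn.} 4 (2010).

\bibitem[Bow10d]{Bow10d} L.~Bowen. Non-abelian free group actions: Markov processes, the Abramov--Rohlin formula and Yuzvinskii's formula. \emph{Ergodic Theory Dynam. Systems} 30 (2010).

\bibitem[Bri21]{Bri21} R.~Brice\~no. Kieffer--Pinsker type formulas for Gibbs measures on sofic groups. arXiv:2108.06053.

\bibitem[Geo11]{Geo11} H.-O.~Georgii. \emph{Gibbs Measures and Phase Transitions}. 2nd ed., De Gruyter, 2011.

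\bibitem[Iof96]{Iof96} D.~Ioffe. On the extremality of the disordered state for the Ising model on the Bethe lattice. \emph{Lett. Math. Phys.} 37 (1996).

\bibitem[KS66]{KS66} H.~Kesten and B.~Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37 (1966).

\bibitem[Sew16]{Sew16} B.~Seward. Weak containment and Rokhlin entropy. arXiv:1602.06680.

\bibitem[Shr21]{Shr21} C.~Shriver. Metastability and maximal-entropy joinings of Gibbs measures on finitely-generated groups. arXiv:2103.04467.

\bibitem[Shr23a]{Shr23a} C.~Shriver. Equilibrium and nonequilibrium Gibbs states on sofic groups. arXiv:2305.11803.

\bibitem[Shr23b]{Shr23b} C.~Shriver. Typical sofic entropy and local limits for free group shift systems. arXiv:2308.08041.

\bibitem[Sly09]{Sly09} A.~Sly. Reconstruction of random colourings. \emph{Comm. Math. Phys.} 288 (2009).

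\bibitem[YP22]{YP22} Q.~Yu and Y.~Polyanskiy. Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. arXiv:2211.15242.

\end{thebibliography}

\end{document}
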